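# Symbol comparisons in QuickSort on arbitrary inputs: variance, asymptotic normality and a local limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** When randomized QuickSort is applied to strings, the law of the number of symbol comparisons depends on the input. Fill proved convergence in distribution for independent keys from a probabilistic source. We study this law for an arbitrary set of $n$ strings. We determine its variance up to absolute constants, prove a Bernstein inequality, show that every value has probability $O(1/n)$, and give a necessary and sufficient condition for asymptotic normality. For inputs whose prefix statistics approach those of a source, we prove a local limit theorem. It applies to independent keys from each of Fill's sources and to the suffixes of a memoryless text. The limit law has a strictly positive density that extends to an entire function, and we compute its variance. The main tool is a bound on the characteristic function that holds for every input and at every frequency.

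*AMS subject classifications.* Primary 60F05; secondary 60E15, 68W40.

*Key words and phrases.* QuickSort, symbol comparisons, local limit theorem, anti-concentration, central limit theorem, probabilistic source, suffix sorting.

## 1. Introduction, review of related literature and summary

### 1.1. Introduction

Hoare's QuickSort [12] sorts $n$ distinct keys by selecting a uniformly random pivot, comparing it with all other keys, and treating the smaller and the larger keys in the same way. Our keys are words over an ordered alphabet. Two words are compared by reading them until they differ, and the cost is the number of positions read. We write $S$ for the total cost, the number of *symbol comparisons*.

The number $K_n$ of key comparisons has the same law for all inputs of size $n$, so a theorem about $K_n$ applies to any data. By contrast, the law of $S$ depends on the common prefixes of the keys, and it has been studied only for independent and identically distributed (i.i.d.) keys. Our goals are to describe the fluctuations of $S$ for every input and, for keys from a source, to find the asymptotics of the individual probabilities $\mathbf P(S=k)$.

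### 1.2. Review of closely related literature

Régnier [14] and Rösler [15] proved that $(K_n-\mathbf EK_n)/n$ converges in law to a random variable $T$. Rösler characterized its law by the equation
$$T\overset{\mathcal L}{=}UT+(1-U)T^*+g(U),\qquad g(u):=1+2u\ln u+2(1-u)\ln(1-u),\tag{1.1}$$
where $U$ is uniform, $T^*$ is a copy of $T$, and the three variables are independent. Fill and Janson [6] showed that $T$ has a smooth positive density. They asked in [7] for a local limit theorem, and Bollobás, Fill and Riordan [3] proved one. These arguments use the fact that each recursive call is a smaller copy of the original problem, which is false for symbol comparisons.

The mean number of symbol comparisons was found by Fill and Janson [8] for fair bits and by Vallée, Clément, Fill and Flajolet [17] for general sources. Seidel [16] expressed the mean for an arbitrary fixed input in terms of its prefix counts.

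Our starting point is the work of Fill [5]. Let $p_w$ be the probability that a key begins with $w$, and suppose that
$$\sum_{k\ge0}\Big(\sum_{|w|=k}p_w^2\Big)^{1/p}<\infty\tag{1.2}$$
for some $p>2$. Fill proved that for i.i.d. keys $(S-\mathbf ES)/n$ converges to a random variable $Y$. For a Poisson number of keys, $p=2$ suffices. Bindjeme and Fill [2] proved that $Y$ is not constant, and left its variance undetermined even for fair bits. To our knowledge it has not been shown that $Y$ has a density. Limit laws for the related algorithm QuickSelect appear in [9, 10].

### 1.3. Summary

Fix an input, and let $n_w$ be the number of its keys that begin with $w$. Two parameters control the law of $S$:
$$Q:=\sum_{w:\,n_w\ge3}(2|w|+1)\binom{n_w-1}{2},\qquad M:=\max_{w:\,n_w\ge3}(|w|+1)\,n_w.\tag{1.3}$$
We prove the following.

1. For every input with $n\ge3$, the variance of $S$ is within absolute constant factors of $Q$, a Bernstein inequality holds with parameters $Q$ and $M$, and $\max_k\mathbf P(S=k)=O(1/n)$ (Corollary 3.2).

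2. Along any sequence of inputs, $S$ is asymptotically normal if and only if $M^2/Q\to0$ (Theorem 6.1).

3. If the prefix statistics of the inputs approach those of a source, then
$$\mathbf P(S=k)=\frac sn\,f\Big(\frac{k-\mathbf ES}{n}\Big)+o\Big(\frac1n\Big)$$
uniformly over $k\in s\mathbb Z$ (Theorem 4.1). Here $s$ is the span of the comparison costs, usually $1$, and $f$ is the density of $Y$, which is positive and entire. The same formula holds for i.i.d. keys from every source covered by [5], and for the suffixes of a memoryless text (Theorem 5.1).

4. The variance of $Y$ is given by an explicit series, equal to about $2.19$ for fair bits (Theorem 4.4).

The main idea is to exchange the order of the first two pivots. This leaves the three remaining sublists unchanged, and it changes the cost by an amount that runs through long arithmetic progressions as the pivots vary. An induction collects the resulting cancellation in the characteristic function from all scales at once.

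*Outline of the paper.* Section 2 sets up the model and the tools. Section 3 proves the inequalities valid for all inputs. Section 4 treats the limit law and the local limit theorem, and Section 5 passes to random keys. Section 6 characterizes asymptotic normality.

## 2. Background and preliminaries

We write $x\lesssim y$ or $y\gtrsim x$ if $x\le Ay$ for an absolute constant $A$, and $x\asymp y$ if both $x\lesssim y$ and $y\lesssim x$. The distance from $x$ to $2\pi\mathbb Z$ is denoted by $\|x\|$.

### 2.1. Inputs and cost arrays

Let $\Sigma$ be a finite ordered alphabet. An *input* is a set of $n$ distinct infinite words over $\Sigma$, labelled $1,\dots,n$ in lexicographic order. The keys with prefix $w$ form an integer interval $J_w$ of size $n_w$. For $i<j$, the cost $c_{ij}$ of comparing $i$ and $j$ is the number of prefixes $w$, including the empty one, with $i,j\in J_w$. Hence
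$$c_{ij}=\min(h_i,\dots,h_{j-1}),\qquad\text{where } h_k:=c_{k,k+1}.\tag{2.1}$$
We call any real array satisfying (2.1) a *min-array*.

Give the keys i.i.d. uniform arrival times, and use the earliest key of each sublist as its pivot. Let $\xi_{ij}$ indicate that $i$ and $j$ are compared. This happens exactly when the earliest key of $[i,j]$ is $i$ or $j$. Thus $\mathbf E\xi_{ij}=2/d_{ij}$, where $d_{ij}:=j-i+1$ is the *length* of the pair. For an integer interval $J$, the sum $K(J)$ of $\xi_{ij}$ over the pairs in $J$ has the law of $K_{|J|}$. As in [5, 8, 16], we decompose the cost by prefixes:
$$S=\sum_{i<j}c_{ij}\xi_{ij}=\sum_wK(J_w).\tag{2.2}$$

We use two independence properties.

**(P1)** Given the first few keys of an interval and their order, the relative orders within the subintervals that remain are independent and uniform.

**(P2)** For an interval $J$, the family of $\xi_{ij}$ with both endpoints in $J$ is independent of the family with neither endpoint in $J$.

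For (P2), note that the first family depends only on the relative order of the arrival times in $J$. The second depends only on their minimum and on the times outside $J$.

Pairs of length $2$ are always compared. We therefore write $\sum_I$ for a sum over the pairs in $I$ of length at least $3$, and $\sum'$ when $I=[1,n]$. For any real array $c$, put
$$X(c):=\sum\nolimits'c_{ij}\Big(\xi_{ij}-\frac2{d_{ij}}\Big),\qquad Q(c):=\sum\nolimits'c_{ij}^2,\qquad M(c):=\max_{d_{ij}\ge3}d_{ij}|c_{ij}|.$$
Let $X_I$ be the part of $X(c)$ coming from the pairs in $I$. For the costs of an input, $X(c)=S-\mathbf ES$, and $Q(c)$ and $M(c)$ agree with (1.3).

### 2.2. Probabilistic sources and typical inputs

A *source* is a probability measure on $\Sigma^\infty$, specified by its prefix probabilities $p_w$. For each $k$, divide $[0,1]$ into intervals $I_w$ of lengths $p_w$, $|w|=k$, arranged in lexicographic order. Put $\beta(x,y):=\#\{w:x,y\in I_w\}$.

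Let $C$ be the cost of comparing two independent keys. It has the law of $\beta$ at two independent uniform points, and $\mathbf P(C>k)=\sum_{|w|=k}p_w^2$. All our sources satisfy
$$\mathbf EC^2=\sum_w(2|w|+1)p_w^2<\infty.\tag{2.3}$$
By Minkowski's inequality, this follows from (1.2) for any $p\ge2$. The *span* of the source is $s:=\gcd\{k:\mathbf P(C=k)>0\}$.

**Definition 2.1.** A sequence of inputs, of sizes $n\to\infty$, is *typical* for the source if

(i) $n_w/n\to p_w$ for every prefix $w$, and

(ii) $\binom n2^{-1}\sum_{i<j}c_{ij}^2\to\mathbf EC^2$.

The initial segments of an i.i.d. sequence of keys are almost surely typical. This follows from the strong law of large numbers and its version for $U$-statistics with integrable kernel [13].

### 2.3. Known results for key comparisons

**Lemma 2.2** (see [7])**.** *With $H_n$ the harmonic numbers, $\kappa_n:=\mathbf EK_n=2(n+1)H_n-4n$. Moreover, $n^{-2}\operatorname{Var}K_n\to7-2\pi^2/3$.*

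**Lemma 2.3** ([2], Section 5)**.** *If $J\subset I$ are integer intervals, then $\operatorname{Cov}(K(I),K(J))\ge0$.*

Two intervals $J_v$, $J_w$ are nested or disjoint, so the terms $K(J_w)$ in (2.2) are nonnegatively correlated.

### 2.4. Basic tools

We use Hölder's inequality in the form
$$\ln\mathbf Ee^{Z+Z'}\le(1-a)\ln\mathbf Ee^{Z/(1-a)}+a\ln\mathbf Ee^{Z'/a},\qquad0<a<1.\tag{2.4}$$
We also use the Efron–Stein inequality ([4], Theorem 3.1). It states that if $Z$ and $Z_i$ are square-integrable functions of finitely many independent variables, and $Z_i$ does not depend on the $i$th, then $\operatorname{Var}Z\le\sum_i\mathbf E(Z-Z_i)^2$.

**Lemma 2.4.** *Let $p$ be uniform on $\{1,\dots,m\}$, $m\ge3$, and put $u:=\min(p,m+1-p)/m$.*

(a) *If a subinterval of size $m'\ge1$ avoids $p$, then $(m')^{-1/2}\ge(1+u/2)m^{-1/2}$.*

(b) *For $y\ge0$, we have $\mathbf Ee^{-2yu}\le(1+y/2)^{-1}$.*

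*Proof.* Part (a) follows from $m'\le(1-u)m$. For (b), write $p=\lceil mU\rceil$ with $U$ uniform on $(0,1)$. Then $2u\ge2\min(U,1-U)$, and the right side is uniform. So the expectation is at most $(1-e^{-y})/y\le(1+y/2)^{-1}$. ∎

**Lemma 2.5.** *For integers $L\ge2$ and real $x$,*
$$1-\Big|L^{-1}\sum_{l=1}^Le^{\mathrm ilx}\Big|\gtrsim\min(1,L^2\|x\|^2).$$

*Proof.* Assume $|x|\le\pi$ and call the modulus $z$. If $L|x|\le\pi$, then
$$2(1-z)\ge1-z^2=L^{-2}\sum_{l,l'}\big[1-\cos((l-l')x)\big]\ge\frac{(L^2-1)x^2}{3\pi^2}.$$
Otherwise $z\le[L\sin(\pi/(2L))]^{-1}\le2^{-1/2}$. ∎

## 3. Main inequalities (for an arbitrary input)

For an array $c$ and real $\theta$, define
$$\Psi(\theta):=\sum\nolimits'\psi_{ij},\qquad\psi_{ij}:=\min\big(d_{ij}^{-2},\|\theta c_{ij}\|^2\big).$$

**Theorem 3.1.** *There are absolute constants $A,\varepsilon>0$ with the following properties.*

(a) *For every real array $c$ and every real $\theta$ with $|\theta|M(c)\le1/32$,*
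$$\mathbf Ee^{\theta X(c)}\le e^{A\theta^2Q(c)}.$$

(b) *For every min-array $c$ and every real $\theta$,*
$$\big|\mathbf Ee^{\mathrm i\theta X(c)}\big|\le e^{-\varepsilon\Psi(\theta)}.$$

Letting $\theta\to0$ in the two bounds gives
$$\operatorname{Var}X(c)\lesssim Q(c)\ \text{ for all arrays},\qquad\operatorname{Var}X(c)\asymp Q(c)\ \text{ for min-arrays}.\tag{3.1}$$

**Corollary 3.2.** *There is an absolute constant $\varepsilon'>0$ such that every input with $n\ge3$ satisfies*

(i) $\operatorname{Var}S\asymp Q$;

(ii) $\mathbf P(|S-\mathbf ES|\ge t)\le2\exp[-\varepsilon'\min(t^2/Q,\,t/M)]$ *for $t\ge0$;*

(iii) $\max_k\mathbf P(S=k)\lesssim1/n$.

**Remark 3.3.** (a) Since $\binom{d-1}2\ge d^2/9$ for $d\ge3$, every input has $M\le3\sqrt Q$. Thus the standardized cost has exponential tails, uniformly over all inputs.

(b) The order $1/n$ in (iii) is attained, by Theorem 4.1.

To prepare for the proof, we study the exchange of two pivots. Suppose that the two earliest keys of $I=[1,m]$ are $p<q$, in some order. If $p$ comes first, it is compared with the keys beyond $q$. If $q$ comes first, it is compared with the keys before $p$. All other comparisons involving $p$ or $q$ are the same in the two cases. The costs therefore differ by
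$$D=D(p,q):=\sum_{q<j\le m}c_{pj}-\sum_{1\le i<p}c_{iq}.$$

**Lemma 3.4.** *There is an absolute constant $\varepsilon_0>0$ such that, for a min-array and a uniformly random pair $p<q$ in $I=[1,m]$,*
$$\mathbf E\cos^2(\theta D/2)\le1-\varepsilon_0\sum\nolimits_I\psi_{ij}(d_{ij}/m)^2.$$

*Proof.* Classify the pairs $p<q$ by the leftmost index $k$ at which $h_p,\dots,h_{q-1}$ attains its minimum. The class of $k$ is the rectangle $P\times P'$, where
$$P=\{p\le k:h_l>h_k\text{ for }p\le l<k\},\qquad P'=\{q>k:h_l\ge h_k\text{ for }k<l<q\}.$$
On this rectangle, (2.1) gives $c_{pq}=h_k$ and
$$D(p,q)=\sum_{j>q}c_{kj}-\sum_{i<p}c_{i,k+1}.$$
We have $c_{kj}=h_k$ for $j\in P'$ and $c_{i,k+1}=h_k$ for $i\in P$. Hence $D(p,q)+h_k(p+q)$ is constant on the rectangle.

Let $L:=\max(|P|,|P'|)$, so that every pair in the rectangle has length at most $2L$. If $L=1$, the rectangle contributes nothing to $\sum_I$. If $L\ge2$, apply Lemma 2.5 along the lines parallel to the longer side. The average of $\sin^2(\theta D/2)=(1-\cos\theta D)/2$ over the rectangle is then
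$$\gtrsim\min(1,L^2\|\theta h_k\|^2)\ge\tfrac14d_{pq}^2\psi_{pq}$$
for each pair $(p,q)$ in it. Sum over the rectangles and divide by $\binom m2$. ∎

*Proof of Theorem 3.1.* Both parts are proved by induction over intervals, an approach used by Rösler [15] for the moment generating function of $K_n$. The new ingredient is a weight for each pair that depends on its length relative to the interval.

Fix an interval $I$ and relabel it as $[1,m]$. The inductive claims below are trivial for $m\le2$, so let $m\ge3$. Put $t_{ij}:=d_{ij}/m$. Let $p$ be the earliest key of $I$, and let $u$ be as in Lemma 2.4. Say that $(i,j)$ *covers* $p$ if $i\le p\le j$.

(a) By scaling, we may take $\theta=1$ and $M(c)\le1/32$. Define
$$\Phi(I):=\sum\nolimits_Ic_{ij}^2\big(2-t_{ij}^{1/2}\big),\qquad G:=\sum\nolimits_Ic_{ij}^2t_{ij}^{1/2}.$$
We show that $\mathbf Ee^{X_I}\le e^{A_0\Phi(I)}$ for a suitable absolute constant $A_0$.

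Let $I_-$ and $I_+$ be the intervals on the two sides of $p$. Then $X_I=\Delta+X_{I_-}+X_{I_+}$, where $\Delta=\sum_{d=3}^m\delta_d$ and $\delta_d$ is the sum of
$$c_{ij}\big[\mathbf 1(p\in\{i,j\})-2/d\big]$$
over the pairs in $I$ of length $d$ that cover $p$. Note that $\mathbf E\Delta=0$. The absolute values of the brackets sum to at most $4$, both over the pairs for fixed $p$ and over $p$ for a fixed pair. Therefore
$$|\delta_d|\le\frac1{8d},\qquad\mathbf E\delta_d^2\le\frac{16}m\sum\nolimits_I\mathbf 1(d_{ij}=d)\,c_{ij}^2.\tag{3.2}$$

Put $z_d:=\sum_{l\ge d}|\delta_l|\le\frac18[1+\ln(m/d)]$. Telescoping the function $ze^z$ along the sequence $(z_d)$ gives
$$|\Delta|e^{|\Delta|}\le\sum_d|\delta_d|(1+z_d)e^{z_d}\lesssim\sum_d|\delta_d|(m/d)^{1/6}.$$
Since $\sum_{d\le m}d^{-1}(d/m)^{1/6}\le6$, the Cauchy–Schwarz inequality yields $\Delta^2e^{2|\Delta|}\lesssim\sum_d\delta_d^2\sqrt{dm}$. By (3.2), there is an absolute constant $A_1$ such that
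$$\mathbf Ee^{2\Delta}\le1+2\,\mathbf E\big[\Delta^2e^{2|\Delta|}\big]\le1+A_1G.$$

Next, $\Phi(I)-\Phi(I_-)-\Phi(I_+)\ge uG/2$. Indeed, a pair covering $p$ contributes at least $c_{ij}^2$ to this difference, and Lemma 2.4(a) handles the other pairs. By (P1), induction, Cauchy–Schwarz and Lemma 2.4(b),
$$e^{-A_0\Phi(I)}\,\mathbf Ee^{X_I}\le\mathbf Ee^{\Delta-A_0uG/2}\le\Big(\frac{1+A_1G}{1+A_0G/4}\Big)^{1/2}.$$
The choice $A_0=4A_1$ closes the induction, and (a) follows with $A=2A_0$.

(b) Now define
$$\Phi(I):=\sum\nolimits_I\psi_{ij}\big(1+t_{ij}^{1/2}\big),\qquad G_\gamma:=\sum\nolimits_I\psi_{ij}t_{ij}^\gamma.$$
Let $\varepsilon:=\min(1/96,\,62^{-6}\varepsilon_0)$ and $\phi_I:=\mathbf Ee^{\mathrm i\theta X_I}$. We show that $|\phi_I|\le e^{-\varepsilon\Phi(I)}$.

Let $p'$ be the second earliest key, and let $I_1,I_2,I_3$ be the intervals left after removing $p$ and $p'$. Given the set $\{p,p'\}$, its two orders are equally likely. So (P1) gives
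$$|\phi_I|\le\mathbf E\Big[|\cos(\theta D/2)|\prod_{r=1}^3|\phi_{I_r}|\Big].$$
Let $R(p)$ be the sum of $\psi_{ij}$ over the pairs in $\sum_I$ that cover $p$. Applying Lemma 2.4(a) to the pairs that cover neither pivot, we find
$$\Phi(I)-\sum_r\Phi(I_r)\le3R(p)+3R(p')-uG_{1/2}/2.$$
Both $p$ and $p'$ are uniform on $I$. Induction, Hölder's inequality with four factors, and the bound $(\mathbf Ee^{12\varepsilon R(p)})^2\le\mathbf Ee^{24\varepsilon R(p)}$ give
$$\big(e^{\varepsilon\Phi(I)}|\phi_I|\big)^4\le\mathbf E\cos^4(\theta D/2)\cdot\mathbf Ee^{-2\varepsilon uG_{1/2}}\cdot\mathbf Ee^{24\varepsilon R(p)}.\tag{3.3}$$
By Lemmas 3.4 and 2.4(b), the first two factors are at most $(1+\varepsilon_0G_2)^{-1}$ and $(1+\varepsilon G_{1/2}/2)^{-1}$.

For the third factor, write $R(p)=\sum_dr_d$, grouping the pairs by length. At most $d$ pairs of length $d$ cover $p$, so $r_d\le1/d$. Since $24\varepsilon\le1/4$, telescoping gives
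$$e^{24\varepsilon R(p)}-1\le24\varepsilon\sum_dr_d\exp\Big(\tfrac14\sum_{l\ge d}r_l\Big)\le31\varepsilon\sum_dr_d(m/d)^{1/4}.$$
The pair $(i,j)$ covers $p$ with probability $t_{ij}$. Hence the third factor is at most $1+31\varepsilon G_{3/4}$.

Finally,
$$31\varepsilon t^{3/4}\le\tfrac12\varepsilon t^{1/2}+\varepsilon_0t^2\qquad(0<t\le1).$$
The first term on the right suffices when $t\le62^{-4}$, and the second suffices otherwise. So the right side of (3.3) is at most $1$, which closes the induction. ∎

The next lemma uses the integrality of the costs. Estimating a Fourier integral through level sets in this way goes back to Halász [11].

**Lemma 3.5.** *For every input with $n\ge3$ and every $t\ge0$,*
$$n\int_{-\pi}^{\pi}\mathbf 1(\Psi(\theta)\ge t)\,e^{-\varepsilon\Psi(\theta)}\,d\theta\lesssim e^{-\varepsilon t/2}.$$

*Proof.* It suffices to show that for $r\ge1$ the set $\{\theta\in[-\pi,\pi]:\Psi(\theta)\le r\}$ has measure $\lesssim r/n$. We can then sum over the ranges $t+k\le\Psi<t+k+1$.

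Let $\ell:=\lfloor n/(19r)\rfloor$. The claim is trivial if $\ell<3$. Otherwise, there are at least $n\ell/9$ pairs with $3\le d_{ij}\le\ell$. If at least half of them satisfy $\|\theta c_{ij}\|\ge1/\ell$, then $\Psi(\theta)\ge n/(18\ell)>r$. Each $c_{ij}$ is a positive integer, so $\{\theta:\|\theta c_{ij}\|<1/\ell\}$ has measure $2/\ell$. By Markov's inequality, the set of $\theta$ belonging to more than half of these sets has measure at most $4/\ell\lesssim r/n$. ∎

*Proof of Corollary 3.2.* Part (i) is (3.1). Part (ii) follows from Theorem 3.1(a) and Markov's inequality, with $|\theta|=\min\{t/(2AQ),1/(32M)\}$. Part (iii) follows from Fourier inversion, Theorem 3.1(b) and Lemma 3.5 with $t=0$. ∎

## 4. Typical inputs: the limit law and the local limit theorem

Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$, and let $J\subset[0,1]$ be an interval. The points $U_1,\dots,U_{r-1}$ cut $J$ into pieces. If $U_r\in J$, let $L_r$ be the length of the piece that contains it and $V_r\in(0,1)$ its relative position in that piece. With $g$ as in (1.1), put
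$$T(J):=\sum_{r:\,U_r\in J}L_r\,g(V_r),\qquad Y:=\sum_{k\ge0}\sum_{|w|=k}T(I_w).\tag{4.1}$$
The first series is the usual expansion of (1.1). The second is the limit in [5], written in terms of the $U_r$.

**Theorem 4.1.** *Consider a source satisfying (2.3) and a typical sequence of inputs.*

(a) *The series (4.1) converge in $L^2$, and $(S-\mathbf ES)/n\to Y$ in law, with convergence of all moments.*

(b) *The variable $Y$ has a density $f$ that is strictly positive on $\mathbb R$ and extends to an entire function.*

(c) *If all the costs $c_{ij}$ are multiples of the span $s$, then*
$$\sup_{k\in s\mathbb Z}\Big|\,n\,\mathbf P(S=k)-s\,f\Big(\frac{k-\mathbf ES}n\Big)\Big|\to0.\tag{4.2}$$

**Remark 4.2.** (a) The inputs here are deterministic. Only the pivots are random.

(b) The condition in (c) is automatic if $s=1$, for example if the first symbol of the source is not constant. It also holds almost surely for i.i.d. keys.

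(c) With $c_{ij}\equiv1$, the proof of (c) also gives the local limit theorem of [3], without its error rate.

We first record a joint form of the convergence theorem of Régnier and Rösler. For each $n$, let the keys arrive in the order of their first appearance in $\lceil nU_1\rceil,\lceil nU_2\rceil,\dots$. This order is uniformly random.

**Lemma 4.3.** *Let $J_n\subset[1,n]$ be integer intervals whose endpoints, divided by $n$, converge to those of $J$. Then $[K(J_n)-\mathbf EK(J_n)]/n\to T(J)$ in $L^2$.*

*Proof.* Call the normalized variable $Z_n$, and condition on $U_1,\dots,U_N$. By Lemma 2.2, a pivot that splits $m$ keys into lists of sizes $a$ and $m-1-a$ changes the conditional mean of $K(J_n)$ by
$$m-1+\kappa_a+\kappa_{m-1-a}-\kappa_m=m\,g(a/m)+O(1+\ln m).$$
So the conditional mean of $Z_n$ converges, boundedly and almost surely, to the sum of the terms of $T(J)$ with $r\le N$. These partial sums form a martingale because $\int_0^1g=0$. They are bounded in $L^2$ because $(Z_n)$ is, and hence they converge in $L^2$.

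By (P1) and Lemma 2.2, the conditional variance of $Z_n$ is at most a constant times the sum of the squared spacings of $U_1,\dots,U_N$. That sum has mean $2/(N+2)$. Let $n\to\infty$ and then $N\to\infty$. ∎

*Proof of Theorem 4.1.* (a) By Definition 2.1(i) and Lemma 4.3, for each $k$ we have
$$\frac{X(c\wedge k)}n=\sum_{|w|<k}\frac{K(J_w)-\mathbf EK(J_w)}n\longrightarrow\sum_{|w|<k}T(I_w)\quad\text{in }L^2.$$
(Terms with $p_w=0$ tend to $0$ by Lemma 2.2.) Condition (i) also shows that the cost of a uniformly chosen pair converges in law to $C$. By (ii), its square is uniformly integrable. Thus (3.1) gives
$$\limsup_n\,n^{-2}\operatorname{Var}X(c-c\wedge k)\lesssim\mathbf E(C-k)_+^2,$$
which tends to $0$ as $k\to\infty$. Hence the series for $Y$ converges, and $X(c)/n\to Y$ in $L^2$. Since $Q=O(n^2)$, Remark 3.3(a) gives convergence of all moments.

(b) Let $\phi$ be the characteristic function of $Y$, and write $\Psi_n$ for the function $\Psi$ of the input of size $n$. Definition 2.1(i) implies that, for almost all $x<y$,
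$$c_{\lceil nx\rceil,\lceil ny\rceil}=\beta(x,y)\quad\text{for all large }n.\tag{4.3}$$
Apply Theorem 3.1(b) with $\theta=t/n$, and write $\Psi_n(t/n)$ as the integral of a step function. Fatou's lemma gives $|\phi(t)|\le e^{-\varepsilon\Psi_\infty(t)}$, where
$$\Psi_\infty(t):=\iint_{0<x<y<1}\min\{(y-x)^{-2},\,t^2\beta(x,y)^2\}\,dx\,dy.$$
Substituting $y=x+z/|t|$, we obtain
$$\frac{\Psi_\infty(t)}{|t|}=\int_0^1\!\!\int_0^{|t|(1-x)}\min\{z^{-2},\,\beta(x,x+z/|t|)^2\}\,dz\,dx.$$
Almost every $x$ is interior to an interval $I_w$ at every level, and for such $x$ we have $\beta(x,y)\to\infty$ as $y\downarrow x$. Since $\int_0^\infty z^{-2}dz=\infty$, Fatou's lemma shows that $\Psi_\infty(t)/|t|\to\infty$. So $\phi$ decays faster than every exponential, and its inverse Fourier transform $f$ is entire.

For positivity, condition on $U_1=x$. For almost every $x$, (4.1) expresses $Y$ as $b(x)+xY'+(1-x)Y''$. Here $b(x)$ is the contribution of $U_1$, which is finite because $\sum_wp_w\mathbf 1(x\in I_w)$ has integral $\mathbf EC$. The variables $Y'$ and $Y''$ are independent. They are the limits for the sources with prefix probabilities
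$$|I_w\cap[0,x]|/x\qquad\text{and}\qquad|I_w\cap[x,1]|/(1-x).$$
Both sources satisfy (2.3), so both limits have bounded entire densities, which are positive almost everywhere on $\mathbb R$. The conditional density $f_x$ of $Y$ is a convolution of two such functions, and is therefore continuous and everywhere positive. By Fatou's lemma,
$$f(y)=\lim_{h\downarrow0}h^{-1}\mathbf P(y<Y\le y+h)\ge\int_0^1f_x(y)\,dx>0.$$

(c) Let $\phi_n$ be the characteristic function of $S-\mathbf ES$. By Fourier inversion, the supremum in (4.2) is at most
$$\frac s{2\pi}\int_{\mathbb R}\big|\phi_n(t/n)\mathbf 1(|t|\le\pi n/s)-\phi(t)\big|\,dt.$$
The integral over $|t|\le B$ tends to $0$ by (a), and $\phi$ is integrable by (b). By Theorem 3.1(b) and Lemma 3.5, it remains to prove that
$$\lim_{B\to\infty}\ \liminf_n\ \inf_{B/n\le|\theta|\le\pi/s}\Psi_n(\theta)=\infty.\tag{4.4}$$

Write $s=\sum_{l=1}^ra_lk_l$ with integers $a_l$ and with $\mathbf P(C=k_l)>0$. For $\theta$ in the range of (4.4),
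$$sB/n\le\|s\theta\|\le\sum_l|a_l|\,\|k_l\theta\|.$$
So for some $l$ we have $\|k_l\theta\|\ge B'/n$, where $B':=sB/\sum_l|a_l|$. Keep only the pairs of cost $k_l$ in $\Psi_n$. By (4.3) and Fatou's lemma, the lower limit in (4.4) is at least
$$\min_l\iint_{x<y,\ \beta(x,y)=k_l}\min\{(y-x)^{-2},\,B'^2\}\,dx\,dy.\tag{4.5}$$
Since $\mathbf P(C=k_l)>0$, some prefix of length $k_l-1$ has at least two one-symbol extensions of positive probability. Two consecutive such extensions give adjacent intervals on whose product $\beta=k_l$ almost everywhere. The function $(y-x)^{-2}$ is not integrable on that product. Hence (4.5) tends to infinity with $B$. ∎

We next compute the variance. For $r\ge0$ put
$$\eta(r):=\sum_{m\ge2}\frac{2(m-1)}{m^2(m+1)^2}\int_0^1z\Big(\frac z{z+r}\Big)^m dz.$$
This function decreases from $\eta(0)=5-\pi^2/2$ to $0$. If $v$ is a prefix of $w$ and $p_w>0$, let $r^-_{vw}p_w$ and $r^+_{vw}p_w$ be the lengths of the parts of $I_v$ to the left and to the right of $I_w$.

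**Theorem 4.4.** *Under (2.3),*
$$\operatorname{Var}Y=\sum_{w:\,p_w>0}p_w^2\Big\{7-\frac{2\pi^2}3+2\sum_v\Big[\frac{\pi^2}3-3+\eta(r^-_{vw})+\eta(r^+_{vw})\Big]\Big\},$$
*where $v$ runs over the proper prefixes of $w$. For fair bits,*
$$\operatorname{Var}Y=2+8\sum_{k\ge1}4^{-k}\sum_{r=0}^{2^k-1}\eta(r)\approx2.19.$$

*Proof.* Let $J\subset I$ be integer intervals. By (P2), $\operatorname{Cov}(K(I),K(J))-\operatorname{Var}K(J)$ comes only from the pairs in $I$ with exactly one endpoint in $J$.

Fix $i<k$ in $J$ and $l\in I$ to the right of $J$, and put $a:=d_{ik}$ and $L:=d_{il}$. For $j\in J$ outside $[i,k]$, (P2) shows that $\xi_{ik}$ and $\xi_{jl}$ are independent. For $i\le j\le k$, conditioning on the earliest key of $[i,l]$ gives
$$L\,\mathbf E\xi_{ik}\xi_{jl}=\begin{cases}1+2/a,&j=i,\\ 2/a+2/d_{jl},&i<j<k,\\ 1+2/a+2/d_{jl},&j=k.\end{cases}$$
Consequently,
$$\sum_{j\in J}\operatorname{Cov}(\xi_{ik},\xi_{jl})=\frac4L-\frac2{L^2}-\Big(\frac4a-\frac2L\Big)(H_L-H_{L-a}).$$
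As $L\to\infty$ with $a/L\to t\in(0,1)$, this is asymptotic to $-\chi(t)/L$, where
$$\chi(t):=\Big(\frac4t-2\Big)\ln\frac1{1-t}-4=\sum_{m\ge2}\frac{2(m-1)}{m(m+1)}\,t^m.$$
Its absolute value is always $\lesssim L^{-1}[1+\ln(L/(L-a))]$, so dominated convergence applies to the sum over $i,k,l$.

Suppose that $|J|\to\infty$ and that $I$ extends $(r+o(1))|J|$ to the right of $J$. After division by $|J|^2$, the contribution from the right tends to
$$-\iiint_{0<x<y<1<z<1+r}\chi\Big(\frac{y-x}{z-x}\Big)\frac{dx\,dy\,dz}{z-x}=\eta(r)-\eta(0),$$
by termwise integration. The left side is symmetric. Lemmas 2.2 and 4.3 now give
$$\operatorname{Cov}(T(I_v),T(I_w))=p_w^2\big[\pi^2/3-3+\eta(r^-_{vw})+\eta(r^+_{vw})\big].$$
Disjoint intervals contribute no covariance, and summing proves the general formula.

For fair bits, $\sum_wp_w^2=2$ and $\mathbf EC^2=6$. As $w$ runs over the $k$-symbol extensions of $v$, each of $r^\pm_{vw}$ runs over $0,\dots,2^k-1$. The second formula follows because $6(\pi^2/3-3)+4\eta(0)=2$. ∎

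## 5. Random keys

We now let the keys be random as well. In the next theorem, probabilities and means refer to both the keys and the pivots.

**Theorem 5.1.** *The local limit theorem (4.2) holds in each of the following models.*

(a) *The keys are i.i.d. from a source satisfying (2.3).*

(b) *The keys are the first $n$ suffixes of one infinite word of i.i.d. nonconstant symbols. In this case $s=1$, and $f$ is the density for the corresponding memoryless source.*

*Proof.* The conditional mean of $S$ given the keys is $m_n:=\sum_w\kappa_{n_w}$. We verify two statements in each model:

1. the supremum in (4.2), computed conditionally on the keys, tends to $0$ in probability;
2. $(m_n-\mathbf Em_n)/n\to0$ in probability.

The conditional supremum is bounded, by Corollary 3.2(iii), and $f$ is bounded and uniformly continuous. So these two statements give the theorem on taking expectations.

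(a) The inputs are almost surely typical, so the first statement follows from Theorem 4.1. For the second, let $C_{(1)}\ge\dots\ge C_{(n-1)}$ be the costs of comparing the last key generated with the others. By Lemma 2.2, $\kappa_{N+1}-\kappa_N=\sum_{r=1}^N2/(r+1)$. Summing over the prefixes of the last key and applying Cauchy–Schwarz, we get, for every $k$,
$$0\le m_n-m_{n-1}=\sum_{r=1}^{n-1}\frac{2C_{(r)}}{r+1}\le2k\ln n+2\Big[\sum_r(C_{(r)}-k)_+^2\Big]^{1/2}.$$
The Efron–Stein inequality gives
$$\operatorname{Var}m_n\le8k^2n\ln^2n+8n^2\,\mathbf E(C-k)_+^2.$$
Since $k$ is arbitrary, $\operatorname{Var}m_n=o(n^2)$.

(b) Let $\rho<1$ be the largest symbol probability. Revealing the text from left to right shows that two given suffixes agree in their first $k$ symbols with probability at most $\rho^k$. In particular, the suffixes are almost surely distinct. Definition 2.1(i) holds almost surely by the ergodic theorem. Together with the geometric bound, this gives (ii) in probability. Passing to almost surely convergent subsequences proves the first statement.

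Let $L:=\lceil3\ln n/\ln(1/\rho)\rceil$. Since $\kappa_N\le\binom N2$, the terms of $m_n$ with $|w|\ge L$ have total mean at most $n^2\rho^L/(1-\rho)=o(1)$. The remaining sum depends on at most $n+L$ independent symbols. Changing one symbol alters at most $L$ windows of each length less than $L$, and each altered window changes the sum by at most $2\ln n$. By the Efron–Stein inequality, the sum has variance $O(n\ln^6n)$. This proves the second statement. ∎

**Remark 5.2.** The proof explains why the periodic terms of order $n$ in the mean, discussed in Remark 3.2(e) of [5], do not affect the limit law. They belong to $m_n$, which is concentrated to within $o(n)$. The fluctuations of order $n$ come from the pivots alone.

## 6. Asymptotic normality

**Theorem 6.1.** *Consider any sequence of inputs, each with at least three keys, and let $\sigma^2:=\operatorname{Var}S$. Then $(S-\mathbf ES)/\sigma$ converges in law to the standard normal distribution if and only if $M^2/Q\to0$.*

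**Example 6.2.** Take the first $n$ suffixes of the Thue–Morse word. This word is overlap-free and has $O(k)$ factors of length $k$ (see [1]). By the first property, occurrences of a factor $w$ start at least $|w|$ apart. Hence $(n_w-1)|w|\le n$, which gives $M\le3n$ and $Q\lesssim n^3$. By the second property and Cauchy–Schwarz, each length $k$ up to a small constant times $n$ contributes $\gtrsim n^2$ to $Q$. Thus $\operatorname{Var}S\asymp n^3$, and $S$ is asymptotically normal.

Both directions of the theorem use the following refinement of Theorem 3.1(a).

**Lemma 6.3.** *Let $c$ be a real array, and suppose that $|\theta|M(c)\le\delta\le2^{-10}$. Then*
$$\big|\ln\mathbf Ee^{\theta X(c)}-\tfrac12\theta^2\operatorname{Var}X(c)\big|\lesssim\delta^{1/4}\theta^2Q(c).$$

*Proof.* We may take $\theta=1$ and $\delta>0$. Write $Q=Q(c)$, and set $c_{ij}=0$ for pairs of length $2$ and for pairs of integers not contained in $[1,n]$. The *weight* of a set of pairs is the sum of $c_{ij}^2$ over it. We first split the array as $c=c^{(1)}+\dots+c^{(r)}+c^*$, with disjoint supports, so that the variables $X(c^{(k)})$ are independent and
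$$Q(c^{(k)})\lesssim\delta,\qquad Q(c^*)\lesssim\delta^{1/2}Q.\tag{6.1}$$

If the current array has weight at most $\delta$, make it the last piece. Otherwise choose a shortest interval $J^0$ whose pairs have weight greater than $\delta$, and let $\ell$ be its size. Let $J^t$ be $J^0$ extended by $t$ points at each end.

Consider the pairs with at least one endpoint in $J^\ell$. For any $y>0$, those longer than $y$ have weight at most
$$6\ell\sum_{d>y}\delta^2/d^2\le12\ell\delta^2/y.\tag{6.2}$$
Those of length at most $\ell/2$ are covered by a bounded number of intervals shorter than $\ell$, each of weight at most $\delta$. So all these pairs together have weight $\lesssim\delta$.

If $t$ is uniform on $\{1,\dots,\ell\}$, a pair of length $d$ has exactly one endpoint in $J^t$ with probability at most $d/\ell$. Use this bound for $d\le\delta^{1/2}\ell$, and use (6.2) for longer pairs. It follows that, for some $t$, the pairs with exactly one endpoint in $J^t$ have weight $\lesssim\delta^{3/2}$. Assign these pairs to $c^*$, let the pairs inside $J^t$ form the next piece, and repeat with the pairs having no endpoint in $J^t$.

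By (P2), each piece is independent of the family of all later pieces. Each round removes weight more than $\delta$, so there are at most $Q/\delta$ rounds. This proves (6.1).

Let $Z=X(c^{(k)})$ and $q=Q(c^{(k)})$. Theorem 3.1(a) with $\theta=\pm\delta^{-1/2}$ gives $\mathbf E\cosh(Z/\sqrt\delta)-1\lesssim q/\delta$. Also
$$|z|^3e^{2|z|}\lesssim\delta^{3/2}\big[\cosh(z/\sqrt\delta)-1\big].$$
Taylor expansion therefore gives $\ln\mathbf Ee^{\lambda Z}=\frac12\lambda^2\operatorname{Var}Z+O(\delta^{1/2}q)$ for $0\le\lambda\le2$. Sum over the pieces and use (3.1) and (6.1). With $X':=X(c)-X(c^*)$, we obtain
$$\ln\mathbf Ee^{\lambda X'}=\tfrac12\lambda^2\operatorname{Var}X(c)+O(\delta^{1/4}Q),\qquad0\le\lambda\le2,$$
with an absolute implied constant.

Finally, let $a:=\delta^{1/4}$. For $|\lambda|\le1/a$, Theorem 3.1(a) and (6.1) give $a\ln\mathbf Ee^{\lambda X(c^*)}\lesssim\delta^{1/4}Q$. Apply (2.4) to $X(c)=X'+X(c^*)$ for the upper bound, and to $(1-a)X'=(1-a)X(c)-(1-a)X(c^*)$ for the lower bound. ∎

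*Proof of Theorem 6.1.* Put $Z:=(S-\mathbf ES)/\sigma$, and recall that $\sigma^2\asymp Q$. If $M/\sigma\to0$, then Lemma 6.3 gives $\mathbf Ee^{\theta Z}\to e^{\theta^2/2}$ for every real $\theta$. This proves sufficiency.

For necessity, suppose that $M/\sigma\ge\alpha>0$ along a subsequence. We show that the left tail of $Z$ is too thin to be normal. Considering only prefixes with $n_w\ge3$, put
$$k_w:=|w|+1,\qquad x_w:=k_wn_w/\sigma,\qquad\nu_w:=k_wn_w^2/\sigma^2.$$
By (1.3), $\sum_w\nu_w\lesssim1$. For $0<\delta<\alpha/2$, split $c/\sigma=b+b'$, where
$$b_{ij}:=\sigma^{-1}\,\#\{w:\ x_w>\delta,\ i,j\in J_w\}.$$
Then $Z=X(b)+X(b')$. We estimate the two terms separately.

For a pair of length at least $3$ with $b'_{ij}>0$, let $w$ be its longest common prefix with $x_w\le\delta$. Then $d_{ij}b'_{ij}\le x_w$. Hence $M(b')\le\delta$. Also $Q(b')\lesssim1$.

The array $b$ is a min-array, because the common prefixes of $i$ and $j$ are those of the adjacent pair attaining the minimum in (2.1). If $w$ attains $M$, then at least half of its prefixes $v$ have $x_v\ge\alpha/2>\delta$. Thus $Q(b)\ge\alpha^2/36$. By (3.1) and Lemma 2.3, there is an absolute constant $\varepsilon_1>0$ such that
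$$\operatorname{Var}X(b')\le1-\operatorname{Var}X(b)\le1-\varepsilon_1\alpha^2.\tag{6.3}$$

Next let $\lambda>0$. For the pairs with $\lambda d_{ij}b_{ij}>1/32$, use $\xi_{ij}\ge0$. For the other pairs, use Theorem 3.1(a). This gives
$$\ln\mathbf Ee^{-\lambda X(b)}\lesssim\sum\nolimits'\min\big(\lambda^2b_{ij}^2,\,\lambda b_{ij}/d_{ij}\big)\le\lambda^{3/2}\sum\nolimits'b_{ij}^{3/2}d_{ij}^{-1/2}.$$
The prefixes counted by $b_{ij}$ have distinct lengths, so $(\sigma b_{ij})^{3/2}$ is at most $3/2$ times the sum of $k_w^{1/2}$ over them. Moreover, $\sum_{J_w}d_{ij}^{-1/2}\le2n_w^{3/2}$. Therefore
$$\ln\mathbf Ee^{-\lambda X(b)}\lesssim\lambda^{3/2}\delta^{-1/2}F(\delta),\qquad F(\delta):=\sum_{w:\,x_w>\delta}\nu_w(\delta/x_w)^{1/2}.\tag{6.4}$$

The sum of $F(\delta)$ over $\delta\in\{\alpha4^{-1},\dots,\alpha4^{-N}\}$ is at most $2\sum_w\nu_w$. So one of these $N$ values has $F(\delta)\lesssim1/N$. Take that value, let $a>0$ be small, and put $\theta:=a^4/\delta$. Apply (2.4), using Lemma 6.3 and (6.3) for $b'$, and (6.4) for $b$. With absolute implied constants, we obtain
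$$\ln\mathbf Ee^{-\theta Z}\le\frac{\theta^2}2\Big[1-\varepsilon_1\alpha^2+O(a)+O\big(a^{-5/2}/N\big)\Big].$$
Choose $a$ and then $N$, both depending only on $\alpha$, so that the bracket is at most $1-\varepsilon_1\alpha^2/2$.

Only $N$ values of $\theta$ can occur, so one of them occurs along a further subsequence. For that fixed $\theta>0$,
$$\liminf\mathbf Ee^{-\theta Z}<e^{\theta^2/2}.$$
By Fatou's lemma, $Z$ cannot converge in law to the standard normal distribution. ∎
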